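\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\so}{\sigma^{\circ}}

\title{Peng's Maximum Principle for Singular\\ Stochastic Partial Differential Equations}
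\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Peng's maximum principle for renormalized reaction-diffusion equations with polynomial drift, including the dynamic $P(\varphi)_2$ models driven by space-time white noise in two space dimensions. The control domain is non-convex and the control acts on the intensity of the white noise. The traces in Peng's inequality are then divergent in general. We show that subtracting one explicit operator from the adjoint states leaves trace-class remainders, and that the inequality holds for these remainders.
\end{abstract}

\noindent{\small\emph{Mathematics Subject Classification (2020):} 93E20, 49K45, 60H17, 60H15.\\
\emph{Keywords:} stochastic maximum principle, singular SPDE, renormalization, spike variation.}

\section{Introduction}

The general stochastic form of Pontryagin's maximum principle \cite{Pon} is due to Peng \cite{Peng}. If the control domain is non-convex and the control enters the diffusion coefficient, an optimal control $\bar u$ satisfies
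\begin{equation}\label{peng}
\cH_t(v)-\cH_t(\bar u_t)+\tr(\tau^*q_t)+\tfrac12\tr(\tau^*P_t\tau)\ge0
\end{equation}
for every control value $v$. Here $\cH$ collects the contributions of the drift and the running cost, $\tau$ is the change of the diffusion coefficient, and $(p,q)$ and $P$ are the first and second order adjoint states.

For stochastic partial differential equations (SPDEs), the difficulty is to give a meaning to $P$ and to the two traces. Stannat and Wessels \cite{SW} did this on an interval $\Lambda$ by representing $P$ as a kernel that solves a backward SPDE on $\Lambda^2$ with a source on the diagonal. They remark that their method needs more regular noise in higher dimensions. In this paper we treat dimensions $d\ge2$ and noise so rough that the state is a distribution and the equation has to be renormalized.

The problem is to minimize
\begin{equation}\label{cost}
J(u)=\E\Big[\int_0^T\Big(\int_\Lambda {:}l(x_t){:}\dd\lambda+g(x_t,u_t)\Big)\dd t+h(x_T)\Big]
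\end{equation}
subject to
\begin{equation}\label{state}
\mathrm dx_t=\big[(\Delta-1)x_t+{:}b(x_t){:}+a(u_t)x_t+f(u_t)\big]\dd t+\Gamma\sigma(u_t)\dd W_t .
\end{equation}
Here $\Lambda$ is the $d$-dimensional torus, $\dot W$ is space-time white noise, $\sigma(u)$ is a bounded operator on $L^2(\Lambda)$, and $\Gamma=(1-\Delta)^{-(d-2)/4}$. The functions $b$ and $l$ are polynomials, and the colons denote Wick ordering. The main case is $d=2$, where $\Gamma$ is the identity and \eqref{state} is the controlled dynamic $P(\varphi)_2$ model. It includes the Allen--Cahn and Nagumo equations with white noise of controlled intensity. The infinite counterterms hidden in \eqref{cost} and \eqref{state} depend on the control.

In this setting \eqref{peng} has no meaning, because $q$ and $P$ are in general not of trace class (Proposition \ref{diverge}). Our main result, Theorem \ref{main}, identifies its replacement. Let
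\[
m_t={:}l''(\bar x_t){:}+p_t\,{:}b''(\bar x_t){:},\qquad
P^0_t=\E\Big[\int_t^TS_{s-t}\,m_s\,S_{s-t}\dd s\,\Big|\,\mathcal F_t\Big],
\]
where $S_t=e^{t(\Delta-1)}$. We prove that
\[
\hat q_t=\Gamma\big(q_t-P^0_t\Gamma\sigma(\bar u_t)\big),\qquad \hat P_t=\Gamma(P_t-P^0_t)\Gamma
\]
are of trace class, and that \eqref{peng} holds with $(\hat q,\hat P)$ in place of $(q,P)$ and with $\tau=\sigma(v)-\sigma(\bar u_t)$. For cubic equations we also treat the Markovian counterterm, which depends only on the current value of the control. It adds one finite term to the inequality. The theorem comes with a quantitative version for nearly optimal controls, so it also applies when no optimal control exists. For distributed controls it gives a principle that is pointwise in space.

The proof does not expand the singular equation directly. We mollify the noise with $S_\eta$ and combine two estimates, both uniform over all controls. The first says that the costs converge at a polynomial rate in $\eta$. The second says that the cost increments of $T/\eps$ disjoint spikes of length $\eps$ add up to the integrated Peng expression. Its error is a power of $\eps$ times a factor that grows more slowly than any power of $1/\eta$. Choosing $\eps$ as a small power of $\eta$ forces the Peng expressions to converge, although their individual terms diverge. The uniformity in the control then yields convergence in trace norm.

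Our diffusion coefficient does not depend on the state, so the result does not contain that of \cite{SW}. The method also uses that the divergences are logarithmic, and it does not cover space-time white noise in three dimensions.

Peng's principle for stochastic evolution equations with Hilbert--Schmidt diffusion coefficients was proved, under various assumptions, by Du and Meng \cite{DM}, Fuhrman, Hu and Tessitore \cite{FHT1}, L\"u and Zhang \cite{LZ}, Stannat and Wessels \cite{SW}, and Liu and Tang \cite{LT}; see \cite{HLT} for a recent extension. The closest results for rough noise are those of Fuhrman, Hu and Tessitore \cite{FHT2} and Fuhrman and Orrieri \cite{FO}. The former treat white noise in one space dimension with a convex control domain, and show that $q$ is then of trace class. The latter allow a dissipative polynomial drift with uncontrolled noise. None of these equations needs renormalization. Control of finite-dimensional states with rough drivers or distributional coefficients is studied in \cite{FHTZ,BPSV}. We know of no earlier maximum principle for a renormalized SPDE.

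The uncontrolled equation was solved by Da Prato and Debussche \cite{DPD}; see also \cite{TW}. We use their decomposition of the solution. Our stochastic convolution is not Gaussian, so we construct its Wick powers by the martingale method of Mourrat and Weber \cite{MW}. Moments of the linearized $\varphi^4_2$ flow were bounded by Kunick and Tsatsoulis \cite{KT} by means of the Markov property. We use instead a frequency splitting in the spirit of Nelson \cite{Nel}. The idea of trading logarithmic losses against polynomial rates appears in \cite{DW}. Necessary conditions for nearly optimal controls of SDEs go back to Zhou \cite{Zhou}.

Section \ref{sec:not} contains the assumptions and the mollified problem. Section \ref{sec:state} gives estimates for the state and its linearization, and Section \ref{sec:adj} introduces the adjoint states. The spike variations are analyzed in Section \ref{sec:spike}. We remove the mollification in Section \ref{sec:lim} and obtain the maximum principle in Section \ref{sec:main}.

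\section{Notation and Assumptions}\label{sec:not}

Let $\Lambda=(\mathbb R/\mathbb Z)^d$ with $d\ge2$, let $A=\Delta-1$ and $\Gamma=(-A)^{-(d-2)/4}$, and let $G_t$ be the kernel of $S_t=e^{tA}$. We write $\|\cdot\|$ for the norm of $L^2=L^2(\Lambda)$ and for the operator norm on $L^2$. The space $H^s$ has norm $\|(-A)^{s/2}\cdot\|$. The norm of $W^{1,\infty}$ is $\|\cdot\|_\Lip$, and the norm of the dual of $W^{1,1}$ is $\|\cdot\|_*$. Functions are identified with multiplication operators. Recall that Lipschitz functions act boundedly on $H^s$ for $|s|\le1$, and on $W^{1,1}$.

The Hilbert--Schmidt and trace-class operators are denoted by $L_2$ and $L_1$. For $N\ge1$, $\Pi_N$ is the spectral projection of $-A$ onto $[1,N^2]$. Its rank is at most $CN^d$. Measurability of operators refers to the strong topology. For a bounded operator $\sigma$ on $L^2$ we set
\[
\|\sigma\|_w=\|\sigma\|_{L^2\to H^{-1}},\qquad
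|\sigma|_{\mathfrak B}=\|\sigma\|+\sup_{\mu\ne0}|\mu|^{-1}\|\mathsf T_\mu\sigma\mathsf T_{-\mu}-\sigma\|,
\]
where $\mathsf T_\mu$ is translation by $\mu$. The second norm is finite for Lipschitz functions and for bounded Fourier multipliers. Constants $C$ and exponents $\gamma\in(0,1]$ depend only on the data and may change from line to line.

\begin{assumption}\label{ass}
\begin{enumerate}[label=(A\arabic*)]
\item $W$ is a cylindrical Wiener process on $L^2$, and $(\mathcal F_t)$ is its augmented filtration. We write $\E_t=\E[\,\cdot\,|\mathcal F_t]$.
\item $U$ is a Polish space. The set $U_{\rm ad}$ of admissible controls consists of all progressive $U$-valued processes.
\item $b$ is a polynomial of odd degree with negative leading coefficient, $l$ is a polynomial, and $x_0\in W^{1,\infty}$. The maps $a,f:U\to L^2$ and $\sigma:U\to L(L^2)$ are measurable, and $\|a(u)\|_\Lip$, $\|f(u)\|_\infty$, $\|\sigma(u)\|$ are bounded by some $K\ge1$.
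\item For some $r_0>1+d/2$, the maps $g:H^{-r_0}\times U\to\mathbb R$ and $h:H^{-r_0}\to\mathbb R$ are measurable and $C^3$ in $x$. They and their first three derivatives grow at most polynomially in $x$, uniformly in $u$.
\end{enumerate}
\end{assumption}

\subsection{The Mollified Problem}

For a polynomial $F$ and $c\in\mathbb R$, let $F(x;c)=\sum_{j\ge0}\frac{(-c/2)^j}{j!}F^{(2j)}(x)$. For $F(x)=x^n$ this is the Hermite polynomial $H_n(x;c)$. Primes denote derivatives in $x$. We have
\begin{equation}\label{hermite}
\partial_cF(x;c)=-\tfrac12F''(x;c),\qquad F(X+z;c)=\sum_n\frac{F^{(n)}(z)}{n!}H_n(X;c).
\end{equation}
For bounded operators $\sigma,\sigma'$ put
\[
k_t(\sigma,\sigma')(\lambda)=\la\sigma^*\Gamma G_t(\lambda-\cdot),\sigma'^*\Gamma G_t(\lambda-\cdot)\ra,\qquad k_t(\sigma)=k_t(\sigma,\sigma).
\]
For $\eta\in(0,1/2]$, the mollified problem is
\begin{gather}
\mathrm dx_t=\big[Ax_t+b(x_t;c_t)+a(u_t)x_t+f(u_t)\big]\dd t+S_\eta\Gamma\sigma_t\dd W_t,\qquad x|_{t=0}=x_0,\label{mstate}\\
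J_\eta=\E\Big[\int_0^T\Big(\int_\Lambda l(x_t;c_t)\dd\lambda+g(x_t,u_t)\Big)\dd t+h(x_T)\Big],\label{mcost}
\end{gather}
with $\sigma_t=\sigma(u_t)$. We treat two choices of the counterterm $c$.
\begin{enumerate}
\item[(W)] \emph{Wick ordering:} $c_t=V_t:=\int_0^tk_{t-s+\eta}(\sigma_s)\dd s$. For a deterministic control this is the variance of the stochastic convolution.
\item[(M)] \emph{Markovian counterterm:} $c_t=\int_\eta^\infty k_r(\sigma_t)\dd r$. This is the stationary variance at the current control value. In this case we also assume $\deg b\le3$, $\deg l\le3$ and $|\sigma(u)|_{\mathfrak B}\le K$.
\end{enumerate}
As usual, \eqref{cost} and \eqref{state} are defined as the limit $\eta\to0$. Its existence is part of Theorem \ref{limit}.

\begin{remark}
The bound on the degree in case (M) cannot simply be dropped. Take $b(x)=-x$, $a=1$, $f=x_0=0$, $g=h=0$ and $l(x)=x^4$. For deterministic controls, $\E\, l(x_t;c_t)=3(V_t-c_t)^2$. Switching fast enough between $\sigma=0$ and $\sigma=\Id$ shows that $\sup_uJ_\eta(u)$ grows at least like $\log^2(1/\eta)$.
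\end{remark}

We work with a larger class of controls, which covers both cases. An \emph{extended control} is a progressive triple $\alpha=(u,\sigma,\so)$ with $u\in U_{\rm ad}$, $\|\sigma_t\|\le2K$ and $|\so_t|_{\mathfrak B}\le2K$. In case (W) we require $\so=0$. The state and the cost $J_\eta(\alpha)$ are defined by \eqref{mstate} and \eqref{mcost} with
\begin{equation}\label{rho}
c_t=V_t-\rho_t,\qquad \rho_t=\int_0^tk_{t-s+\eta}(\so_s)\dd s-\int_\eta^\infty k_r(\so_t)\dd r .
\end{equation}
An admissible control $u$ corresponds to $(u,\sigma(u),0)$ in case (W) and to $(u,\sigma(u),\sigma(u))$ in case (M). In both cases, if $F$ is $b$, $l$ or one of their derivatives, then
\begin{equation}\label{cV}
F(x;c_t)=F(x;V_t)+\tfrac12\rho_tF''(x).
\end{equation}
For $\theta\in(0,1]$ we call $\alpha$ and $\alpha'$ \emph{$\theta$-close} if $u=u'$ and $\|\sigma_t-\sigma'_t\|_w+\|\so_t-\sigma^{\circ\prime}_t\|_w\le4K\theta$ for all $(t,\omega)$.

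\subsection{Basic Estimates}

The Fourier series of $G_t$ gives $\|\Gamma G_t\|^2\le Ce^{-t}/t$ and $\|\Gamma G_t\|_{H^1}^2\le Ce^{-t}/t^2$. Hence, for $\theta$-close extended controls,
\begin{equation}\label{k}
\begin{gathered}
\|k_t(\sigma,\sigma')\|_\infty+\|k_t(\so)\|_\Lip\le Ce^{-t}/t,\\
\|k_t(\sigma-\sigma')\|_\infty\le C\theta^2t^{-2},\qquad \|k_t(\sigma)-k_t(\sigma')\|_\infty\le C\theta t^{-3/2}.
\end{gathered}
\end{equation}
The first line does not use closeness. Its Lipschitz bound follows by moving the translation by $\lambda$ from $\Gamma G_t$ to $\so$. The last bound also holds for $\so$. Since
\[
R_t:=\int_0^t\rho_s\dd s=-\int_0^t\int_{t-s+\eta}^\infty k_r(\so_s)\dd r\dd s,
\]
we obtain
\begin{equation}\label{R}
\|V_t\|_\infty+\|\rho_t\|_\Lip\le C\log(1/\eta),\qquad\|R_t\|_\Lip\le C,\qquad\|R_t-R'_t\|_\infty\le C\theta.
\end{equation}

\begin{lemma}
For $\phi\in L^\infty$, $t\ge0$ and every bounded operator $\sigma$,
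\begin{gather}
\|\phi\,S_{t+\eta}\Gamma\sigma\|^2_{L_2(L^2,H^{-1})}\le C\log(1/\eta)\|\phi\|_\infty^2\|\sigma\|^2,\label{HS}\\
\|\phi\|_*\le C\|\phi\|_\infty^{1-\gamma}\|\phi\|_{H^{-1}}^\gamma.\label{interp}
\end{gather}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{HS} is at most $\|\sigma\|^2\tr((-A)^{-1}\phi S_{2\eta}\Gamma^2\phi)$. The kernels of $(-A)^{-1}$ and $S_{2\eta}\Gamma^2$ are mixtures of heat kernels, hence nonnegative. The trace is therefore at most $\|\phi\|_\infty^2\tr((-A)^{-d/2}S_{2\eta})$, which gives \eqref{HS}. For $r\in(0,1]$, the splitting $\psi=(\psi-S_r\psi)+S_r\psi$ gives
\[
|\la\phi,\psi\ra|\le C\big(r^{1/2}\|\phi\|_\infty+r^{-(d+2)/4}\|\phi\|_{H^{-1}}\big)\|\psi\|_{W^{1,1}}.
\]
Optimizing in $r$ proves \eqref{interp}.
\end{proof}

For a random variable $\xi$ and a number $\theta>0$ we write $\xi\prec\theta$, or $\xi=O_\prec(\theta)$, if
\begin{equation}\label{prec}
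\|\xi\|_{L^k(\Omega)}\le\theta\,\Psi(k)\quad\text{for all }k\ge3,\qquad \Psi(k)=\exp\big(C\,[\log(k+\log(1/\eta))]^C\big).
\end{equation}
The constant $C$ must not depend on $\eta$, on the extended controls, or on auxiliary parameters such as times and scales. In particular, $\xi\prec\theta$ implies $\|\xi\|_{L^k(\Omega)}\le C_{k,\nu}\eta^{-\nu}\theta$ for all $k$ and all $\nu>0$.

\begin{lemma}\label{rules}
\begin{enumerate}[label=(\roman*)]
\item The relation $\prec$ is compatible with sums, products, fixed positive powers, conditional expectations and integration over a parameter.
\item If $Z$ is progressive and $\|Z_s\|_{L_2(L^2,\mathcal X)}\prec\theta_s$ for a Hilbert space $\mathcal X$, then $\|\int Z\dd W\|_{\mathcal X}\prec(\int\theta_s^2\dd s)^{1/2}$. The analogue holds for sums of martingale differences.
\item Let $\xi$ be a continuous Hilbert space valued field on a cube. If $\|\xi(\vartheta)-\xi(\vartheta')\|\prec\theta|\vartheta-\vartheta'|^{1/2}$, then its $\frac14$-H\"older seminorm is $\prec\theta$. If this holds with $\theta=\eta^{-C}$, and $\|\xi(\vartheta)\|\prec\theta'$ for some $\theta'\ge\eta/C$, then $\sup\|\xi\|\prec\theta'$.
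\item If $\xi\prec1$, then $\exp(C\log^n(3+|\xi|))\prec1$ for all fixed $C$ and $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the inequalities of H\"older, Jensen and Minkowski. Part (ii) is the Burkholder--Davis--Gundy inequality, whose constant in $L^k$ is at most $Ck$.

The first claim in (iii) follows from the embedding $W^{1/3,k_0}\subset C^{1/4}$ for a fixed large $k_0$. It reduces the second claim to a maximum over a grid of $\eta^{-C}$ points. That maximum is estimated in $L^{k+\log(1/\eta)}(\Omega)$, where the number of points costs only a constant factor.

For (iv), let $\xi'$ be the exponential. Markov's inequality in $L^j$, applied to $\xi$, gives $\mathbb P(\xi'>\Psi(j))\le e^{-j}$ for $j\ge3$, with a larger constant in $\Psi$. Thus
\[
\E\,\xi'^k\le\Psi(j_0)^k+\sum_{j\ge j_0}\Psi(j+1)^ke^{-j}.
\]
If $j_0$ is a large multiple of $(k+\log(1/\eta))^2$, the $j$-th summand is at most $e^{-j/2}$. Moreover $\Psi(j_0)$ is again bounded by an expression of the form \eqref{prec}.
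\end{proof}

\section{Mollified State Equation}\label{sec:state}

Until Section \ref{sec:conv} we fix $\eta$ and omit it from the notation. For an extended control and $s\le t$, define
\[
X_{s,t}=\int_0^sS_{t-r+\eta}\Gamma\sigma_r\dd W_r,\qquad V_{s,t}=\int_0^sk_{t-r+\eta}(\sigma_r)\dd r,\qquad X_t=X_{t,t}.
\]
For fixed $(t,\lambda)$, the process $s\mapsto X_{s,t}(\lambda)$ is a martingale with bracket $V_{s,t}(\lambda)$. By It\^o's formula and \eqref{hermite},
\begin{equation}\label{mart}
\mathrm d_sH_n(X_{s,t};V_{s,t})=H_n'(X_{s,t};V_{s,t})\,S_{t-s+\eta}\Gamma\sigma_s\dd W_s .
\end{equation}

\begin{lemma}\label{wick}
We have $\sup_{s\le t}\|X_{s,t}\|_\infty\prec1$. For $\theta$-close extended controls and fixed $n$,
\[
\|H_n(X_t;V_t)-H_n(X'_t;V'_t)\|_{H^{-1}}\prec\theta^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{R}, $X_t(\lambda)\prec1$. The map $(r,\lambda)\mapsto\Gamma G_{r+\eta}(\lambda-\cdot)\in L^2$ is bounded and Lipschitz with constants $\eta^{-C}$. Hence Lemma \ref{rules}(ii) and (iii) give $\sup_t\|X_t\|_\infty\prec1$. The first claim follows from $X_{s,t}=S_{t-s}X_s$.

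Let $s=(t-\theta)^+$. By \eqref{mart} and \eqref{HS}, replacing $H_n(X_t;V_t)$ by $H_n(X_{s,t};V_{s,t})$ costs $O_\prec(\theta^{1/2})$ in $H^{-1}$. The same holds for $X'$. By \eqref{k}, both $X_{s,t}(\lambda)-X'_{s,t}(\lambda)$ and $V_{s,t}(\lambda)-V'_{s,t}(\lambda)$ are $\prec\theta^{1/2}$. So the remaining difference is $\prec\theta^{1/2}$ in $L^2$.
\end{proof}

\begin{lemma}\label{apriori}
Equation \eqref{mstate} has a unique continuous mild solution $x=X+z$, and
\[
\sup_t\|x_t\|_\infty+\sup_t\|z_t\|_\Lip\prec1,\qquad\|x_t-x_s\|_{H^{-1}}\prec|t-s|^{1/2}.
\]
\end{lemma}

\begin{proof}
The equation $\partial_tz=Az+b(X+z;c)+a(X+z)+f$ has a unique local solution in $C(\Lambda)$ for each $\omega$. We have $x\,b(x;c)\le0$ for $|x|\ge C(1+|c|)^{1/2}$. The comparison principle therefore gives
\[
\sup_t\|z_t\|_\infty\le C\sup_t\big(1+\|X_t\|_\infty+\|c_t\|_\infty^{1/2}\big)\prec1,
\]
so the solution is global. The Lipschitz bound follows from Duhamel's formula and $\|S_t\|_{L^\infty\to W^{1,\infty}}\le Ct^{-1/2}$. The last bound follows from the mild formulation on $[s,t]$, from $\|S_r-\Id\|_w\le r^{1/2}$, and from \eqref{HS}.
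\end{proof}

The potential $b'(x;c)$ is bounded above only by a power of $\log(1/\eta)$. Gr\"onwall's inequality would thus lose at least a power of $\eta$ in the linearized equation. The next proposition avoids this loss.

\begin{proposition}\label{flow}
Let $z^0,z^1$ be processes with $\sup_t(\|z^0_t\|_\Lip+\|z^1_t\|_\Lip)\prec1$, and let
\[
\kappa=a(u)+\int_0^1b'\big(X+(1-r)z^0+rz^1;c\big)\dd r .
\]
Let $\Phi_{t,s}$ be the evolution family of $\partial_ty=Ay+\kappa y$. There is a random variable $\cN\prec1$ such that, for all $s<t$ and $j\in[0,3/2]$, both $\Phi=\Phi_{t,s}$ and $\Phi=\Phi_{t,s}^*$ satisfy
\[
\|\Phi\|_{L^\infty\to L^\infty}\le\cN,\quad\|\Phi\|_{H^{-j}\to L^2}\le\cN(t-s)^{-j/2},\quad\|\Phi-S_{t-s}\|_{H^{-1}\to L^2}\le\cN(t-s)^{1/2}.
\]
The maps $s\mapsto\Phi_{t,s}\Pi_N$ and $t\mapsto\Pi_N\Phi_{t,s}$ are Lipschitz in operator norm with constant $\cN N^2$.
\end{proposition}

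\begin{proof}
\emph{Step 1: an upper bound for the potential.} Let $n=\deg b$. For $\zeta\in\{1,\frac12,\frac14,\dots\}$, let $X^\zeta,V^\zeta$ be defined with $S_\zeta\sigma$ in place of $\sigma$. Then $0\le V^\zeta\le C\log(2/\zeta)$, uniformly in $\eta$. By Lemma \ref{wick} and \eqref{interp}, for $\gamma$ small enough,
\[
M_t:=3+\sum_{j\le n}\sum_\zeta\zeta^{-\gamma}\|H_j(X_t;V_t)-H_j(X^\zeta_t;V^\zeta_t)\|_*\prec1 .
\]
By \eqref{hermite}, every $z\in W^{1,\infty}$ satisfies
\[
\|b'(X_t+z;V_t)-b'(X^\zeta_t+z;V^\zeta_t)\|_*\le C(1+\|z\|_\Lip)^nM_t\,\zeta^\gamma .
\]
Choose the largest $\zeta$ for which the right-hand side is at most $1$. The polynomial $b'$ has even degree and negative leading coefficient, so $b'(x;c)\le C(1+c)^n$ for all $x$ and all $c\ge0$. Hence, for $\psi\ge0$ and every convex combination $z$ of $z_t^0$ and $z_t^1$,
\begin{equation}\label{form}
\la b'(X_t+z;V_t),\psi\ra\le\beta_t\|\psi\|_{L^1}+\|\psi\|_{W^{1,1}},
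\end{equation}
where $\beta_t=C\log^n(M_t+\|z^0_t\|_\Lip+\|z^1_t\|_\Lip)$.

\emph{Step 2: the bound in $L^2$.} Let $\varpi=1$ in case (W). In case (M) the derivative $b'''$ is constant, and we let $\varpi=\exp(-b'''R)$. By \eqref{R}, the functions $\varpi$, $1/\varpi$ and $\nabla\varpi$ are bounded by a deterministic constant. When we differentiate $\int\varpi y^2$, the time derivative of $\varpi$ cancels the term $\frac12b'''\rho$ that $\kappa$ contains by \eqref{cV}. Using \eqref{form} with $\psi=\varpi y^2$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\int\varpi y^2\le-2\int\varpi|\nabla y|^2+C\|y\|\|\nabla y\|+C(1+\beta_t)\|y\|^2\le C(1+\beta_t)\int\varpi y^2 .
\]
By Jensen's inequality and Lemma \ref{rules}(iv),
\[
\sup_{s\le t}\|\Phi_{t,s}\|\le C\exp\Big(C\int_0^T\beta_t\dd t\Big)\le\frac CT\int_0^Te^{CT\beta_t}\dd t\prec1 .
\]

\emph{Step 3: the other bounds.} Let $\kappa_0=1+\sup_t\|\kappa_t\|_\infty\prec1$. The Dyson series gives $|\Phi\phi|\le e^{\kappa_0(t-s)}S_{t-s}|\phi|$. This proves the $L^\infty$ bound for $t-s\le1/\kappa_0$. For longer times we combine Step 2 with a final step of length $1/\kappa_0$, which maps $L^2$ to $L^\infty$ with norm at most $C\kappa_0^{d/4}$. The bounds on negative Sobolev spaces follow from
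\[
\Phi_{t,s}-S_{t-s}=\int_s^t\Phi_{t,r}\kappa_rS_{r-s}\dd r=\int_s^tS_{t-r}\kappa_r\Phi_{r,s}\dd r .
\]
Finally, $\partial_s\Phi_{t,s}\Pi_N=-\Phi_{t,s}(A+\kappa_s)\Pi_N$ and $\partial_t\Pi_N\Phi_{t,s}=\Pi_N(A+\kappa_t)\Phi_{t,s}$.
\end{proof}

\section{Adjoint States and Adjoint Equations}\label{sec:adj}

Fix an extended control with state $x$. Put
\[
\kappa_t=b'(x_t;c_t)+a(u_t),\qquad L_t=l'(x_t;c_t)+g_x(x_t,u_t).
\]
Let $\Phi$ be the evolution family of Proposition \ref{flow} with $z^0=z^1=z$. Note that $g_x$ and $h_x$ take values in $H^{r_0}\subset W^{1,\infty}$.

\subsection{First Order Adjoint State}

Define
\[
\pi_t=\Phi_{T,t}^*h_x(x_T)+\int_t^T\Phi_{s,t}^*L_s\dd s,\qquad p_t=\E_t\pi_t .
\]
Proposition \ref{flow} gives $\sup_t\|\pi_t\|_\infty\prec1$. From the identity $\pi_t=S_{T-t}h_x(x_T)+\int_t^TS_{s-t}(\kappa_s\pi_s+L_s)\dd s$ we then get
\begin{equation}\label{pbound}
\|\pi_t\|_\Lip+\|p_t\|_\Lip\prec1,\qquad\|\pi_t-\pi_s\|_\infty\prec|t-s|^{1/2}.
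\end{equation}

We recall the following fact, see \cite{Ben}. Let $\xi$ and a progressive process $Z$ be $L^2$-valued and square integrable. Then the equation $\mathrm dp=-(Ap+Z)\dd t+q\dd W$, $p_T=\xi$, has a unique variational solution. It satisfies $q\in L^2([0,T]\times\Omega;L_2)$ and $p_t=\E_t[S_{T-t}\xi+\int_t^TS_{s-t}Z_s\dd s]$.

Since $\kappa$ is adapted, our process $p$ has this form with $Z=\kappa p+L$. This defines $q$, and $(p,q)$ solves the first order adjoint equation
\begin{equation}\label{adj1}
\mathrm dp_t=-[Ap_t+\kappa_tp_t+L_t]\dd t+q_t\dd W_t,\qquad p_T=h_x(x_T).
\end{equation}
Let $\mathrm dy=(Ay+\kappa y+\phi)\dd t+B\dd W$ with $y_0=0$, where $\phi$ and $B$ are progressive with values in $L^2$ and $L_2$ and have moments of all orders. It\^o's formula for $\la p,y\ra$ gives the adjoint state property
\begin{equation}\label{dual}
\E\Big[\la h_x(x_T),y_T\ra+\int_0^T\la L_t,y_t\ra\dd t\Big]=\E\int_0^T\big[\la p_t,\phi_t\ra+\tr(B_t^*q_t)\big]\dd t .
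\end{equation}
This property determines $(p,q)$ uniquely.

\subsection{Second Order Adjoint State}

Let $m_t=l''(x_t;c_t)+p_t\,b''(x_t;c_t)$ and $D_t=m_t+g_{xx}(x_t,u_t)$. By \eqref{cV}, replacing $c$ by $V$ does not change $m$. Define the compact symmetric operators
\begin{equation}\label{P}
\begin{split}
P_t&=\E_t\Big[\Phi_{T,t}^*h_{xx}(x_T)\Phi_{T,t}+\int_t^T\Phi_{s,t}^*D_s\Phi_{s,t}\dd s\Big],\\
P^0_t&=\E_t\int_t^TS_{s-t}m_sS_{s-t}\dd s .
\end{split}
\end{equation}
Write $\delta$ for the restriction of a kernel to the diagonal. Tested against products of smooth functions, the kernel of $P$ solves a second order adjoint equation of the type introduced in \cite{SW}:
\begin{equation}\label{adj2}
\mathrm dP_t=-\big[(A_\lambda+A_\mu+\kappa_t(\lambda)+\kappa_t(\mu))P_t+\delta^*(m_t)+g_{xx}\big]\dd t+Q_t\dd W_t,\quad P_T=h_{xx}(x_T).
\end{equation}
To see this, differentiate the expression inside $\E_t$ and use the martingale representation theorem. Likewise, $P^0$ solves \eqref{adj2} with $\kappa$, $g$ and $h$ set to zero. Our proofs use only \eqref{P}.

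\section{Spike Variations}\label{sec:spike}

Fix two extended controls $\bar\alpha$ and $\alpha$. Objects with a bar belong to $\bar\alpha$, and so do $\kappa$, $\Phi$, $p$, $q$, $m$, $D$, $P$ and $P^0$. Put $\tau_t=\sigma_t-\bar\sigma_t$, $B_t=S_\eta\Gamma\tau_t$ and
\begin{gather}
\cH_t(v)=g(\bar x_t,v)+\la p_t,a(v)\bar x_t+f(v)\ra,\label{ham}\\
\cI_\eta(\alpha)=\E\int_0^T\Big[\cH_t(u_t)-\cH_t(\bar u_t)+\tr(B_t^*q_t)+\tfrac12\tr(B_t^*P_tB_t)-\tfrac12\la m_t,c_t-\bar c_t\ra\Big]\dd t.\label{I}
\end{gather}
Let $\eps\in[\eta,1]$ be such that $T/\eps$ is an integer. Set $t_i=i\eps$ and $I_i=(t_i,t_{i+1}]$ for $0\le i<T/\eps$. The spike variation $\alpha^i$ equals $\alpha$ on $I_i$ and $\bar\alpha$ elsewhere.

\begin{proposition}\label{spikes}
We have
\[
\sum_i\big[J_\eta(\alpha^i)-J_\eta(\bar\alpha)\big]=\cI_\eta(\alpha)+O_\prec(\eps^\gamma).
\]
\end{proposition}

The proof needs bounds for a single spike. Fix $i$. For $t\ge t_i$ let
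\[
\chi=\chi(t)=\Big(\frac{\eps}{t-t_i+\eps}\Big)^{1/2}.
\]
Then $\eps^{1/2}/C\le\chi\le1$, $(t-t_i)^{1/2}\chi\le\eps^{1/2}$ and $\mathbf 1_{I_i}\le2\chi^2$. Moreover
\begin{equation}\label{chi}
\int_{t_i}^t\chi\dd s\le\frac{2\eps}{\chi(t)},\qquad\int_{t_i}^T\chi^2\dd s\prec\eps,\qquad\int_{I_i\cap[0,t]}\frac{\mathrm ds}{t-s+\eta}\prec\chi(t)^2 .
\end{equation}
For the last bound, distinguish between $t\le t_i+2\eps$ and $t>t_i+2\eps$. Put $y=x^i-\bar x$, $Y_{s,t}=X^i_{s,t}-\bar X_{s,t}$, $Y_t=Y_{t,t}$ and
\[
\Theta_{s,t}=\int_{I_i\cap[0,s]}k_{t-r+\eta}(\tau_r)\dd r,\qquad\Xi_{s,t}=\int_{I_i\cap[0,s]}k_{t-r+\eta}(\bar\sigma_r,\tau_r)\dd r .
\]
These are the bracket of $Y_{\cdot,t}$ and its joint bracket with $\bar X_{\cdot,t}$. Thus $V^i-\bar V=\Theta+2\Xi$. All these differences vanish before time $t_i$.

\begin{lemma}\label{single}
For $t_i\le s\le t$ and $\chi=\chi(t)$,
\begin{gather}
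\|\Theta_{s,t}\|_\infty+\|\Xi_{s,t}\|_\infty+\|c^i_t-\bar c_t\|_\infty+\|\rho^i_t-\bar\rho_t\|_\Lip\prec\chi^2,\label{s1}\\
\|Y_{s,t}\|_\infty+\|y_t\|_\infty\prec\chi,\quad\|Y_{s,t}\|_{H^{-1}}+\|y_t\|_{H^{-1}}\prec\eps^{1/2},\quad\|y_t-Y_t\|_\infty\prec\eps/\chi.\label{s2}
\end{gather}
For $t\ge t_{i+1}$,
\begin{equation}\label{s3}
\|y_t-\Phi_{t,t_{i+1}}Y_{t_{i+1}}\|\prec\eps .
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{s1} follows from \eqref{k} and \eqref{chi}. The bounds on $Y$ follow from \eqref{s1}, \eqref{HS} and Lemma \ref{rules}. The difference $w=y-Y=z^i-\bar z$ solves $\partial_tw=Aw+\tilde\kappa w+Z$. Here $\tilde\kappa$ is the potential of Proposition \ref{flow} for the control $\alpha^i$ and the pair $(\bar z,z^i)$, and
\[
Z=b(\bar x+Y;c^i)-b(\bar x;\bar c)+a(u^i)Y+(a(u^i)-a(\bar u))\bar x+f(u^i)-f(\bar u).
\]
Since $\|Z_t\|_\infty\prec\chi(t)$, we get $\|w_t\|_\infty\prec\eps/\chi(t)$. This implies the bounds on $y$.

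After time $t_{i+1}$ we have $\partial_ty=Ay+\kappa y+O_\prec(\chi^2)$ in $L^\infty$. Also $\|y_{t_{i+1}}-Y_{t_{i+1}}\|\prec\eps$. Now \eqref{s3} follows from \eqref{chi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spikes}]
\emph{Step 1: duality.} Let $F=l+p_tb$. This is a polynomial whose coefficients are $\prec1$ in $W^{1,\infty}$, and $m=F''(\bar x;\bar c)$. Put
\[
\cR=F(\bar x+y;c^i)-F(\bar x;\bar c)-F'(\bar x;\bar c)y+\tfrac12m(c^i-\bar c).
\]
The process $y$ satisfies $\mathrm dy=(Ay+\kappa y+\phi)\dd t+\mathbf 1_{I_i}B\dd W$ with
\[
\phi=b(\bar x+y;c^i)-b(\bar x;\bar c)-b'(\bar x;\bar c)y+\mathbf 1_{I_i}\big[(a(u)-a(\bar u))(\bar x+y)+f(u)-f(\bar u)\big].
\]
We expand $g(\cdot,\bar u)$ and $h$ to second order and apply \eqref{dual} to the linear terms. Since $\|y\|_{H^{-1}}\prec\eps^{1/2}$, the Taylor remainders are $\prec\eps^{3/2}$. For the same reason, in the terms that compare $u$ with $\bar u$ on $I_i$ we may replace $\bar x+y$ by $\bar x$ at a cost of $O_\prec(\eps^{3/2})$. Hence
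\begin{align*}
J_\eta(\alpha^i)-J_\eta(\bar\alpha)={}&\E\int_{I_i}\big[\cH_t(u_t)-\cH_t(\bar u_t)+\tr(B_t^*q_t)\big]\dd t-\frac12\E\int_0^T\la m_t,c^i_t-\bar c_t\ra\dd t\\
&+\E\int_0^T\big[\la\cR_t,1\ra+\tfrac12\la g_{xx}y_t,y_t\ra\big]\dd t+\tfrac12\E\la h_{xx}y_T,y_T\ra+O_\prec(\eps^{3/2}).
\end{align*}
Define
\begin{align*}
e_i(t)&=2\la\cR_t,1\ra+\la g_{xx}y_t,y_t\ra-\int_{I_i\cap[0,t]}\tr(B_s^*\Phi_{t,s}^*D_t\Phi_{t,s}B_s)\dd s,\\
e_i^h&=\la h_{xx}y_T,y_T\ra-\int_{I_i}\tr(B_s^*\Phi_{T,s}^*h_{xx}\Phi_{T,s}B_s)\dd s .
\end{align*}
By \eqref{rho}, $\sum_i(c^i-\bar c)=c-\bar c$. In view of \eqref{P} and the adaptedness of $B$, it suffices to prove
\begin{equation}\label{goal}
\sum_ie_i(t)\prec\eps^\gamma\quad\text{uniformly in }t,\qquad\sum_ie_i^h\prec\eps^\gamma .
\end{equation}
Fix $t$ and a scale $\ell\in[\eps,1]$. Call a spike with $t_i\le t$ \emph{recent} if $t_{i+1}>t-\ell$, and \emph{old} otherwise.

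\emph{Step 2: recent spikes.} We claim that
\begin{equation}\label{near}
e_i(t)\prec\eps^{1/2}\chi(t),\qquad e_i^h\prec\eps .
\end{equation}
By \eqref{HS} and Proposition \ref{flow},
\[
\|(\Phi_{t,s}-S_{t-s})B_s\|_{L_2}\prec(t-s)^{1/2},\qquad\|\Phi_{t,s}B_s\|_{L_2}+\|S_{t-s}B_s\|_{L_2}\prec(t-s)^{-1/2}.
\]
So replacing $\Phi$ by $S$ in the traces costs $O_\prec(\eps)$. After this replacement, all terms containing $g_{xx}$ or $h_{xx}$ are $\prec\eps$, because these forms are bounded on $H^{-1}$. This proves the claim for $e^h_i$. The remaining trace term in $e_i(t)$ equals $\la m_t,\Theta_{t,t}\ra$.

The derivative of $\cR$ with respect to $y$ is $\prec\chi$ on the segment between $y$ and $Y$. By \eqref{s2}, replacing $y$ by $Y$ also costs $O_\prec(\eps)$. Thus $e_i(t)=2\la Z,1\ra+O_\prec(\eps)$, where
\[
Z=F(\bar x+Y;c^i)-F(\bar x;\bar c)-F'(\bar x;\bar c)Y+\tfrac12m(c^i-\bar c-\Theta).
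\]
In case (M) the polynomial $F$ has degree at most three, so
\[
Z=\tfrac16F'''Y^3-\tfrac12F'''(c^i-\bar c)Y+\tfrac12m(Y^2-\Theta).
\]
Replacing $(c^i,\bar c)$ by $(V^i,\bar V)$ then changes $\la Z,1\ra$ by $\frac12|\la F'''(\rho^i-\bar\rho),Y\ra|\prec\chi^2\eps^{1/2}$. So in both cases we may take $c=V$. By \eqref{hermite}, $Z=\sum_nF^{(n)}(\bar z_t)Z^n_t/n!$, where
\[
Z^n_s=H_n(\bar X+Y;V^i)-H_n-H_n'Y+H_n''\,\Xi .
\]
In this formula all processes carry the index $(s,t)$, and Hermite polynomials without arguments are evaluated at $(\bar X;\bar V)$.

The products $H_n'Y$ and $H_n''\Xi$ have the same drift $H_n''\dd_s\Xi$. By \eqref{mart}, $Z^n$ is therefore a martingale in $s$. It vanishes at $s=t_i$, and
\[
\mathrm dZ^n_s=\big[H_n'(\bar X+Y;V^i)-H_n'\big]\dd_sY+\big[H_n'(\bar X+Y;V^i)-H_n'-H_n''Y+H_n'''\,\Xi\big]\dd_s\bar X .
\]
By Lemma \ref{single}, the first bracket is $\prec\chi(t)$ and the second is $\prec\chi(t)^2$ in $L^\infty$. The first integral runs only over $I_i$. Hence \eqref{HS} gives
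\[
\|Z^n_t\|_{H^{-1}}\prec\chi\eps^{1/2}+\chi^2(t-t_i)^{1/2}\le2\chi\eps^{1/2}.
\]
Since $\|F^{(n)}(\bar z_t)\|_\Lip\prec1$, this proves \eqref{near}. As $\eps^{1/2}\chi(t)=\eps(t-t_i+\eps)^{-1/2}$, the recent spikes contribute $O_\prec(\ell^{1/2})$ to \eqref{goal}.

\emph{Step 3: old spikes.} Now $\chi\le(\eps/\ell)^{1/2}$. Taylor's formula and \eqref{hermite} give $2\cR=my^2+O_\prec(\chi^3)$, so
\[
e_i(t)=\la D_ty_t,y_t\ra-\int_{I_i}\tr(B_s^*\Phi_{t,s}^*D_t\Phi_{t,s}B_s)\dd s+O_\prec\big((\eps/\ell)^{3/2}\big).
\]
The term $e_i^h$ has the same form with $t=T$ and $h_{xx}$ in place of $D_t$. We use only $\|D_t\|\prec1$, so the argument covers both.

Let $\Pi=\Pi_N$, $\Phi_i=\Phi_{t,t_{i+1}}$ and $\xi_i=\int_{I_i}B\dd W$. For $s\in I_i$, Proposition \ref{flow} with $j=3/2$ gives
\[
\|\Phi_{t,s}(\Id-\Pi)\|_{H^{-1}\to L^2}\prec\ell^{-3/4}N^{-1/2}.
\]
Moreover $\|\Pi B_s\|_{L_2}\prec N$, $\|(\Phi_{t,s}-\Phi_i)\Pi\|\prec N^2\eps$ and $\|\Pi(Y_{t_{i+1}}-\xi_i)\|\prec N^3\eps^{3/2}$. Put $\beta=\ell^{-3/4}N^{-1/2}+N^3\eps^{1/2}$. Together with \eqref{s3} we obtain
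\[
\|y_t-\Phi_i\Pi\xi_i\|\prec\eps^{1/2}\beta,\qquad\|\Phi_{t,s}B_s-\Phi_i\Pi B_s\|_{L_2}\prec\beta .
\]
Each of the two vectors has norm $\prec(\eps/\ell)^{1/2}$, and each of the two operators has Hilbert--Schmidt norm $\prec\ell^{-1/2}$. Therefore
\[
e_i(t)=\tr(\mathsf K_i\mathsf M_i)+O_\prec\big(\eps\ell^{-1/2}\beta+(\eps/\ell)^{3/2}\big),
\]
where
\[
\mathsf K_i=\Pi\Phi_i^*D_t\Phi_i\Pi,\qquad\mathsf M_i=\Pi\xi_i\otimes\Pi\xi_i-\int_{I_i}\Pi B_sB_s^*\Pi\dd s .
\]
The $\mathsf M_i$ are martingale differences with $\|\mathsf M_i\|_{L_2}\prec N^2\eps$, so their partial sums are $\prec N^2\eps^{1/2}$. The $\mathsf K_i$ are not adapted, but they vary slowly:
\[
\|\mathsf K_i\|_{L_2}\prec N^{d/2},\qquad\|\mathsf K_{i+1}-\mathsf K_i\|_{L_2}\prec N^{2+d/2}\eps .
\]
Summation by parts over the old spikes gives $\sum\tr(\mathsf K_i\mathsf M_i)\prec N^{4+d/2}\eps^{1/2}$.

Altogether, the sums in \eqref{goal} are
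\[
\prec\ell^{1/2}+\ell^{-5/4}N^{-1/2}+\ell^{-3/2}N^{4+d/2}\eps^{1/2}.
\]
With $N=\ell^{-4}$ and $\ell=\eps^{1/(4d+36)}$, this is at most $3\ell^{1/2}$.
\end{proof}

\section{Passing to the Limit}\label{sec:lim}

\subsection{Stability with Respect to the Noise Coefficient}

Given $\theta$, call a random field $Z$ \emph{negligible} if $\sup_t\|Z_t\|_\infty\prec1$ and $\|\int_0^tZ_s\dd s\|_{H^{-1}}\prec\theta^\gamma$ for every $t$. Using a time grid of mesh $\theta^{\gamma/2}$, we see that the second bound then holds for the supremum over $t$, with $\gamma/2$ in place of $\gamma$.

\begin{lemma}\label{negl}
Let $Z$ be negligible, and let $\Phi,\Phi'$ satisfy the conclusions of Proposition \ref{flow}. Then
\[
\sup_{s\le t}\Big(\Big\|\int_s^t\Phi'_{t,r}Z_r\Phi_{r,s}\dd r\Big\|+\Big\|\int_s^t\Phi'_{t,r}Z_r\dd r\Big\|_{L^2}+\Big\|\int_s^t\Phi_{r,s}^*Z_r\dd r\Big\|_{L^2}\Big)\prec\theta^\gamma .
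\]
\end{lemma}

\begin{proof}
In the first integral, replacing $Z_r$ by $\Pi_NZ_r\Pi_N$ costs $O_\prec(N^{-1})$, by Proposition \ref{flow} with $j=1$. We then integrate by parts in $r$, using the Lipschitz bounds of that proposition and $\|\Pi_N\phi\Pi_N\|\le CN^{1+d/2}\|\phi\|_{H^{-1}}$. The total is $\prec N^{-1}+N^{3+d/2}\theta^\gamma$, and we optimize in $N$.

The family $e^{(t-s)\Delta}$ satisfies the same bounds and preserves constant functions. Taking it for $\Phi$ and applying the operator to the function $1$ gives the second bound. Taking it for $\Phi'$ and passing to the adjoint gives the third.
\end{proof}

\begin{proposition}\label{stab}
For $\theta$-close extended controls, each of the following quantities is $\prec\theta^\gamma$:
\begin{gather*}
\sup_t\|x_t-x'_t\|_{H^{-1}},\quad|J_\eta(\alpha)-J_\eta(\alpha')|,\quad\|p_t-p'_t\|,\quad\E\int_0^T\|q_t-q'_t\|_{L_2}^2\dd t,\\
\|m_t-m'_t\|_{H^{-1}},\quad\|P_t-P'_t\|,\quad\|P^0_t-P^{0\prime}_t\| .
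\end{gather*}
\end{proposition}

\begin{proof}
\emph{Step 1: state and cost.} Let $F$ be $b$, $l$ or one of their derivatives, and let $\tilde x=X'+z$. By \eqref{hermite} and Lemmas \ref{wick} and \ref{apriori},
\begin{equation}\label{FV}
\|F(\tilde x_t;V'_t)-F(x_t;V_t)\|_{H^{-1}}\prec\theta^\gamma .
\end{equation}
We claim that $F(\tilde x;c')-F(x;c)$ is negligible. In case (W) this follows from \eqref{FV}. In case (M) the polynomial $F''$ is affine, and by \eqref{cV} we must also consider
\[
\rho'\big(F''(\tilde x)-F''(x)\big)+(\rho'-\rho)F''(x).
\]
The first term is $\prec\theta^{1/2}$ in $H^{-1}$. In the time integral of the second term, we freeze $x$ on intervals of length $\ell=\theta^{2/3}$. By Lemma \ref{apriori} and \eqref{R}, the error is $\prec\ell^{1/2}$ in $H^{-1}$ and the frozen integral is $\prec\theta/\ell$. This proves the claim.

The difference $w=x'-\tilde x=z'-z$ solves
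\[
\partial_tw=Aw+\tilde\kappa w+b(\tilde x;c')-b(x;c)+a(u)(X'-X),\qquad w_0=0,
\]
where $\tilde\kappa$ is the potential of Proposition \ref{flow} for $\alpha'$ and the pair $(z,z')$. Lemma \ref{negl} gives $\sup_t\|w_t\|\prec\theta^\gamma$. Hence \eqref{FV} and the claim remain true with $x'$ in place of $\tilde x$, and $\|x_t-x_t'\|_{H^{-1}}\prec\theta^\gamma$. The supremum over $t$ follows from a grid argument, by Lemmas \ref{apriori} and \ref{rules}(iii). The claim for $F=l$, together with (A4), gives the bound on the costs.

\emph{Step 2: first order adjoint state.} By Step 1, $\kappa'-\kappa$ and $L'-L$ are negligible. Since $\Phi'_{t,s}-\Phi_{t,s}=\int_s^t\Phi'_{t,r}(\kappa'_r-\kappa_r)\Phi_{r,s}\dd r$, Lemma \ref{negl} gives $\|\Phi'_{t,s}-\Phi_{t,s}\|\prec\theta^\gamma$. The same lemma then gives $\|\pi_t-\pi'_t\|\prec\theta^\gamma$, and hence the bound on $p$. By It\^o's formula and $A\le0$,
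\[
\E\int_0^T\|q-q'\|^2_{L_2}\dd t\le\E\|p_T-p'_T\|^2+2\E\int_0^T\|p-p'\|\,\|\kappa p+L-\kappa'p'-L'\|\dd t\prec\theta^\gamma .
\]

\emph{Step 3: second order adjoint state.} The bound on $m$ follows from \eqref{FV} for $x'$, from \eqref{pbound} and from Step 2. By \eqref{interp}, $\|m_s-m'_s\|_*\prec\theta^\gamma$. For unit vectors $\phi,\psi\in L^2$,
\[
\|(\Phi_{s,t}\phi)(\Phi_{s,t}\psi)\|_{W^{1,1}}\le C\cN^2(s-t)^{-1/2}.
\]
Thus $\|\Phi_{s,t}^*(m_s-m'_s)\Phi_{s,t}\|\prec\theta^\gamma(s-t)^{-1/2}$, and the same holds with $S$ in place of $\Phi$. The other differences arising in \eqref{P} are controlled by $\|\Phi-\Phi'\|$ and $\|x-x'\|_{H^{-1}}$.
\end{proof}

\subsection{The Limiting Problem and Its Adjoint States}\label{sec:conv}

From now on, mollified objects carry the index $\eta$.

\begin{theorem}\label{limit}
For every extended control, $J_\eta$ and $x^\eta,p^\eta,q^\eta,m^\eta,P^\eta,P^{0,\eta}$ converge as $\eta\to0$ to limits $J$ and $x,p,q,m,P,P^0$. Uniformly in the control,
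\begin{equation}\label{rate}
|J_\eta(\alpha)-J(\alpha)|\le C\eta^\gamma .
\end{equation}
For every $k$, the following convergences hold at a polynomial rate, uniformly in $t$ and in the control:
\begin{itemize}
\item $x^\eta\to x$ in $L^k(\Omega;C([0,T];H^{-1}))$, and $x^\eta_t\to x_t$ in $L^k(\Omega;H^{-1/2})$;
\item $p^\eta_t\to p_t$ in $L^k(\Omega;H^{1/2})$, and $q^\eta\to q$ in $L^2([0,T]\times\Omega;L_2)$;
\item $m^\eta_t\to m_t$ in $L^k(\Omega;H^{-1})$;
\item $P^\eta_t\to P_t$ and $P^{0,\eta}_t\to P^0_t$ in $L^k(\Omega;L(L^2))$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $0\le\zeta\le\eta\le1/4$. Since $k_t(S_\zeta\sigma)=k_{t+\zeta}(\sigma)$, the objects at level $\eta+\zeta$ for $\alpha$ coincide with those at level $\eta$ for $(u,S_\zeta\sigma,S_\zeta\so)$. This extended control is $\eta^{1/2}$-close to $\alpha$. By Proposition \ref{stab}, the two levels differ by at most $C_k\eta^\gamma$ in the norms listed there. Interpolation with $\|x_t^\eta\|+\|p_t^\eta\|_{H^1}\prec1$ gives the same in $H^{-1/2}$ and $H^{1/2}$. Summing over dyadic scales completes the proof.
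\end{proof}

We call $(p,q)$ and $P$ the adjoint states of \eqref{cost} and \eqref{state}.

\begin{remark}
By \eqref{P} and Proposition \ref{flow}, $\|P^\eta_t\|_{H^{-j}\to H^j}\prec1$ for every $j\in[0,1)$. By interpolation, $P_t^\eta$ converges in these norms as well. In particular $P_t$ has a kernel in $L^2(\Lambda^2)$ if $d\le3$, as in \cite{SW}. In case (W), $\kappa_t^\eta$ and $L_t^\eta$ converge in $H^{-1/2}$, by \eqref{FV} and interpolation. All products then pass to the limit, so the adjoint states solve \eqref{adj1} and \eqref{adj2} with Wick ordered coefficients when tested against smooth functions.
\end{remark}

\subsection{Renormalized Traces}

Fix $\bar u\in U_{\rm ad}$, let $\bar\alpha$ be the corresponding extended control, and let $p,q,m,P,P^0$ belong to it. Define the trace-class operators
\[
\hat q^\eta_t=S_\eta\Gamma\big(q^\eta_t-P^{0,\eta}_tS_\eta\Gamma\bar\sigma_t\big),\qquad\hat P^\eta_t=S_\eta\Gamma\big(P^\eta_t-P^{0,\eta}_t\big)S_\eta\Gamma .
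\]
With the convention $m^\eta_s=0$ for $s>T$, put
\begin{equation}\label{K}
\cK^\eta_t(\so)=\int_0^\infty\la\E_tm^\eta_{t+r}-m^\eta_t,\,k_{r+\eta}(\so)\ra\dd r .
\end{equation}
For any extended control $\alpha$, Fubini's theorem gives
\begin{align*}
\E\int_0^T\la m^\eta_t,V^\eta_t\ra\dd t&=\E\int_0^T\tr\big((S_\eta\Gamma\sigma_t)^*P_t^{0,\eta}S_\eta\Gamma\sigma_t\big)\dd t,\\
\E\int_0^T\la m^\eta_t,\rho^\eta_t\ra\dd t&=\E\int_0^T\cK^\eta_t(\so_t)\dd t .
\end{align*}
Hence \eqref{I} becomes
\begin{multline}\label{I2}
\cI_\eta(\alpha)=\E\int_0^T\Big[\cH^\eta_t(u_t)-\cH^\eta_t(\bar u_t)+\tr(\tau_t^*\hat q^\eta_t)+\tfrac12\tr(\tau_t^*\hat P^\eta_t\tau_t)\\
+\tfrac12\cK^\eta_t(\so_t)-\tfrac12\cK^\eta_t(\bar\sigma^\circ_t)\Big]\dd t .
\end{multline}

\begin{theorem}\label{trace}
The processes
\begin{equation}\label{hat}
\hat q_t=\Gamma\big(q_t-P^0_t\Gamma\sigma(\bar u_t)\big),\qquad\hat P_t=\Gamma(P_t-P^0_t)\Gamma
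\end{equation}
belong to $L^1([0,T]\times\Omega;L_1)$, and $\hat q^\eta\to\hat q$ and $\hat P^\eta\to\hat P$ in this space. For every extended control $\alpha$, the limit $\cI(\alpha)=\lim_{\eta\to0}\cI_\eta(\alpha)$ exists. If $\eps\le1/2$ and $T/\eps$ is an integer, then
\begin{equation}\label{key}
\Big|\sum_i\big[J(\alpha^i)-J(\bar\alpha)\big]-\cI(\alpha)\Big|\le C\eps^\gamma .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Sigma_\eps(\alpha)$ be the sum in \eqref{key}. Fix $\gamma_0\le1$ for which Proposition \ref{spikes} and \eqref{rate} both hold. Then, for $\eta\le\eps$ and every $\nu>0$,
\begin{equation}\label{two}
|\Sigma_\eps(\alpha)-\cI_\eta(\alpha)|\le C_\nu\eta^{-\nu}\eps^{\gamma_0}+C\eta^{\gamma_0}/\eps .
\end{equation}
The sum $\Sigma_\eps$ does not depend on $\eta$. For small $\eta$, apply \eqref{two} to $\eta$ and to $\eta'\in[\eta,2\eta]$, with the same $\eps$ comparable to $\eta^{\gamma_0/2}$ and with $\nu=\gamma_0^2/4$. This yields
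\begin{equation}\label{cauchy}
\sup_\alpha|\cI_\eta(\alpha)-\cI_{\eta'}(\alpha)|\le C\eta^\gamma .
\end{equation}
So $\cI_\eta$ converges at a polynomial rate. Taking $\eta=\eps^{2/\gamma_0}$ in \eqref{two}, with the same $\nu$, proves \eqref{key}.

Now let $\tau$ be any progressive process with $\|\tau_t\|\le1$. Apply \eqref{cauchy} to the two extended controls $(\bar u,\bar\sigma\pm\tau,\bar\sigma^\circ)$. Taking the difference and the sum in \eqref{I2} gives
\[
\Big|\E\int_0^T\tr\big(\tau_t^*(\hat q^\eta_t-\hat q^{\eta'}_t)\big)\dd t\Big|+\Big|\E\int_0^T\tr\big(\tau_t^*(\hat P^\eta_t-\hat P^{\eta'}_t)\tau_t\big)\dd t\Big|\le C\eta^\gamma .
\]
This bound is uniform in $\tau$, so $\tau$ may depend on $\eta$ and $\eta'$. In the first term we take the partial isometry in the polar decomposition of $\hat q^\eta_t-\hat q^{\eta'}_t$. In the second we take, in turn, the positive and the negative spectral projection of $\hat P^\eta_t-\hat P^{\eta'}_t$. These choices are progressive, being strong limits of continuous functions of the operators. We conclude that
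\[
\E\int_0^T\big(\|\hat q^\eta_t-\hat q^{\eta'}_t\|_{L_1}+\|\hat P^\eta_t-\hat P^{\eta'}_t\|_{L_1}\big)\dd t\le C\eta^\gamma .
\]
Summing over dyadic scales shows that both families converge. By Theorem \ref{limit}, their matrix elements converge to those of \eqref{hat}, which identifies the limits.
\end{proof}

It remains to treat $\cK^\eta$, which contributes to \eqref{I2} only in case (M).

\begin{lemma}\label{Klem}
Let $\deg b\le3$ and $\deg l\le3$. Then
\begin{equation}\label{mholder}
\E\|\E_tm_{t+r}-m_t\|_{H^{-1}}\le Cr^\gamma\qquad\text{for }t+r\le T .
\end{equation}
With $m_s=0$ for $s>T$, the integral
\begin{equation}\label{K0}
\cK_t(\so)=\int_0^\infty\la\E_tm_{t+r}-m_t,\,k_r(\so)\ra\dd r
\end{equation}
converges absolutely, and it is bounded by $|\so|_{\mathfrak B}^2$ times an integrable process. For every extended control, $\E\int_0^T\cK^\eta_t(\so_t)\dd t\to\E\int_0^T\cK_t(\so_t)\dd t$.
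\end{lemma}

\begin{proof}
At level $\eta$, the difference $\E_tm_{t+r}-m_t$ equals
\[
\E_t\big[l''(\bar x_{t+r})-l''(\bar x_t)+p_{t+r}\big(b''(\bar x_{t+r})-b''(\bar x_t)\big)+(\pi_{t+r}-\pi_t)b''(\bar x_t)\big].
\]
Since $l''$ and $b''$ are affine, this is $\prec r^{1/2}$ in $H^{-1}$, by Lemma \ref{apriori} and \eqref{pbound}. This proves \eqref{mholder} for $m^\eta$ when $r\le\eta$. When $\eta<r\le1/2$, we use Theorem \ref{limit} to pass from level $\eta$ to level $r$. Also $\E\|m^\eta_t\|_{H^{-1}}\le C$ by that theorem. Thus \eqref{mholder} holds for $m^\eta$ uniformly in $\eta$, and hence for $m$. It follows that
\[
\sup_\eta\E\int_0^T\|\E_tm^\eta_{t+r}-m^\eta_t\|_{H^{-1}}\dd t\le C\min(1,r^\gamma).
\]
The right-hand side is integrable against $e^{-r}r^{-1}\dd r$. For fixed $r>0$, $k_{r+\eta}(\so)\to k_r(\so)$ in $W^{1,\infty}$, uniformly for $|\so|_{\mathfrak B}\le2K$. The remaining claims follow from \eqref{k} and dominated convergence.
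\end{proof}

\section{Main Result}\label{sec:main}

\begin{theorem}[Renormalized Stochastic Maximum Principle]\label{main}
Let Assumption \ref{ass} hold, in case (W) or (M). Let $\bar u\in U_{\rm ad}$ have state $\bar x$ and adjoint states $(p,q)$ and $P$. Let $\hat q$ and $\hat P$ be the trace-class processes \eqref{hat}, and let $\cH_t(v)=g(\bar x_t,v)+\la p_t,a(v)\bar x_t+f(v)\ra$. For $v\in U$, put $\tau=\sigma(v)-\sigma(\bar u_t)$ and
\[
\cG_t(v)=\cH_t(v)-\cH_t(\bar u_t)+\tr(\tau^*\hat q_t)+\tfrac12\tr(\tau^*\hat P_t\tau).
\]
In case (M), add $\frac12\cK_t(\sigma(v))-\frac12\cK_t(\sigma(\bar u_t))$ to $\cG_t(v)$.

If $\bar u$ is optimal for \eqref{cost} and \eqref{state}, then for almost all $(t,\omega)$,
\[
\cG_t(v)\ge0\qquad\text{for all }v\in U .
\]
More generally, there are $C,\gamma>0$, depending only on the data, such that every $\bar u\in U_{\rm ad}$ satisfies
\begin{equation}\label{quant}
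0\le-\E\int_0^T\inf_{v\in U}\cG_t(v)\dd t\le C\Big(J(\bar u)-\inf_{U_{\rm ad}}J\Big)^\gamma .
\end{equation}
\end{theorem}

\begin{proof}
Let $u\in U_{\rm ad}$. By Theorems \ref{limit} and \ref{trace} and Lemma \ref{Klem}, every term in \eqref{I2} converges. Hence
\[
\cI(u)=\E\int_0^T\cG_t(u_t)\dd t .
\]
Let $e=J(\bar u)-\inf J$. The spike variations $u^i$ are admissible, so $J(u^i)-J(\bar u)\ge-e$. By \eqref{key},
\[
\E\int_0^T\cG_t(u_t)\dd t\ge-C\eps^\gamma-Te/\eps .
\]
If $e=0$, we let $\eps\to0$. Otherwise we take $\eps$ comparable to $e^{1/2}$, which is possible because $J$ is bounded. In both cases $\E\int_0^T\cG_t(u_t)\dd t\ge-Ce^\gamma$ for all $u\in U_{\rm ad}$.

The function $\cG$ is measurable for the product of the progressive and the Borel $\sigma$-fields. It is bounded, uniformly in $v$, by an integrable process. We use the projection and selection theorems \cite[Theorems III.22 and III.23]{CV}: a measurable subset of the product of a complete finite measure space and a Polish space has a measurable projection, and over that projection it has a measurable selection. They show that $\inf_v\cG_t(v)$ is measurable for the completed progressive $\sigma$-field. They also provide, for every $n$, a control $u\in U_{\rm ad}$ with $\cG_t(u_t)\le\inf_v\cG_t(v)+1/n$ almost everywhere. This proves the upper bound in \eqref{quant}.

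The lower bound holds because $\inf_v\cG_t(v)\le\cG_t(\bar u_t)=0$. If $\bar u$ is optimal, \eqref{quant} forces $\inf_v\cG_t(v)=0$ almost everywhere.
\end{proof}

Case (W) requires no spatial regularity of $\sigma(u)$, so it allows the controller to choose the noise intensity separately at each point. Recall that a trace-class operator $Z$ on $L^2$ has a diagonal $\delta(Z)\in L^1(\Lambda)$, defined by $\tr(\phi Z)=\int_\Lambda\phi\,\delta(Z)\dd\lambda$ for $\phi\in L^\infty$.

\begin{corollary}[Pointwise Principle]
Consider case (W) with $d=2$. Let $U$ be the space of measurable maps from $\Lambda$ to a Polish space $U_0$, with the topology of convergence in measure. Let $a=0$, $f(u)=f_0\circ u$, $\sigma(u)=\sigma_0\circ u$ and $g(x,u)=g_1(x)+\int_\Lambda g_0\circ u\dd\lambda$, where $f_0,\sigma_0,g_0$ are bounded and continuous. If $\bar u$ is optimal, then for almost all $(t,\omega,\lambda)$ and all $v\in U_0$,
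\[
g_0(v)-g_0(\bar u)+p\big(f_0(v)-f_0(\bar u)\big)+\delta(\hat q)\big(\sigma_0(v)-\sigma_0(\bar u)\big)+\tfrac12\delta(\hat P)\big(\sigma_0(v)-\sigma_0(\bar u)\big)^2\ge0 .
\]
\end{corollary}

\begin{proof}
Fix $(t,\omega)$ such that $\cG_t\ge0$ on $U$. Evaluate $\cG_t$ at the map that equals $v$ on a Borel set and $\bar u_t$ elsewhere. This shows that the left-hand side has a nonnegative integral over every Borel set. Now let $v$ run through a countable dense set and use continuity.
\end{proof}

Finally, we show that the subtraction of $P^0$ cannot be omitted. Let
\[
C_\zeta=\int_\zeta^\infty\|G_r\|^2\dd r,\qquad\text{so that }C_\zeta\sim\frac1{8\pi}\log\frac1\zeta\ \text{ for }d=2 .
\]

\begin{proposition}\label{diverge}
Let $d=2$, $\deg b\le3$ and $\deg l\le3$. For almost all $(t,\omega)$,
\[
P^\sharp_t:=\lim_{\zeta\to0}\big[\tr(S_\zeta P_tS_\zeta)-C_\zeta\la m_t,1\ra\big]=\tr\hat P_t+\cK_t(\Id).
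\]
Wherever $\la m_t,1\ra\ne0$, the operator $P_t$ is not of trace class, and neither is $q_t$ if $\sigma(\bar u_t)$ is invertible. For $b(x)=-x^3$, $l(x)=x^2$ and $h=0$, and for every control, $\la m_t,1\ra\ne0$ on a set of positive measure.
\end{proposition}

\begin{proof}
Letting $\eta\to0$ in the definition of $P^{0,\eta}$, we find
\[
\tr(S_\zeta P^0_tS_\zeta)=\int_0^\infty\la\E_tm_{t+r},1\ra\,\|G_{r+\zeta}\|^2\dd r .
\]
Subtract $C_\zeta\la m_t,1\ra$. By Lemma \ref{Klem} and dominated convergence, the difference tends to $\cK_t(\Id)$. Since $\hat P=P-P^0$ is of trace class, the formula follows.

For a trace-class operator $Z$, the traces $\tr(S_\zeta ZS_\zeta)$ stay bounded. So $P_t$ and $P^0_t$ are not of trace class where $\la m_t,1\ra\ne0$. The claim on $q$ follows from $q=\hat q+P^0\sigma(\bar u)$. In the example $m_T=2$, and \eqref{mholder} gives $\E|\la m_t,1\ra-2|\le C(T-t)^\gamma$.
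\end{proof}

\begin{remark}
Consider the $\varphi^4_2$ equation with controlled temperature, that is, case (M) with $d=2$ and $\sigma(u)\in\mathbb R$. The same proof shows that
\[
q^\sharp_t:=\lim_{\zeta\to0}\big[\tr(S_\zeta q_tS_\zeta)-\sigma(\bar u_t)C_\zeta\la m_t,1\ra\big]=\tr\hat q_t+\sigma(\bar u_t)\cK_t(\Id).
\]
Theorem \ref{main} then reads
\[
\cH_t(v)-\cH_t(\bar u_t)+\big(\sigma(v)-\sigma(\bar u_t)\big)q^\sharp_t+\tfrac12\big(\sigma(v)-\sigma(\bar u_t)\big)^2P^\sharp_t\ge0 .
\]
This is Peng's inequality \eqref{peng} with both divergent traces replaced by their finite parts.
\end{remark}

\end{document}
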